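\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{geometry}
\newcommand{\bb}[1]{\mathbb{#1}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\title{A short proof of Fibonacci-like growth for numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent Zhai proved that the number of numerical semigroups of
  genus $g$ is asymptotic to $S \varphi^g$, where $\varphi$ is the
  golden ratio and $S$ is a positive constant, and that almost all of
  these semigroups have Frobenius number less than three times their
  multiplicity. We give a short, self-contained proof of both
  statements, with an exponentially small relative error. The main
  estimate follows from two elementary counting arguments and needs no
  machine computation.
\end{abstract}

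\section{Introduction}

A \emph{numerical semigroup} is a set $\Lambda \subseteq \bb{N} = \{0,
1, 2, \ldots\}$ that contains $0$, is closed under addition, and omits
only finitely many elements of $\bb{N}$, called its \emph{gaps}. The
number of gaps is the \emph{genus} $g = g(\Lambda)$, the largest gap
is the \emph{Frobenius number} $f = f(\Lambda)$, and the least
positive element of $\Lambda$ is the \emph{multiplicity} $m =
m(\Lambda)$. We set $f(\bb{N}) = -1$.

Write $n_g$ for the number of numerical semigroups of genus $g$, and
$t_g$ for the number of those with $f < 3m$. Bras-Amor\'os
\cite{BrasAmoros} conjectured that $n_{g+1}/n_g$ tends to $\varphi =
\frac{1 + \sqrt{5}}{2}$. Zhao \cite{Zhao} expressed the limit of $t_g
\varphi^{-g}$ as an infinite series, and conjectured that the series
converges and that $t_g/n_g \rightarrow 1$. Zhai \cite{Zhai} settled
all three conjectures by an analysis of the semigroup tree, which
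rests on a long case analysis and on numerical estimates for transfer
matrices.

Two further proofs were found by Bacher \cite{Bacher} and Zhu
\cite{Zhu}, both using Kunz coordinates. Bacher treats the largest
coordinates $3$, $4$, $5$ and at least $6$ separately, again with
transfer matrices. Zhu splits the semigroups with $f > 3m$ into five
cases and applies an inequality of Zhao \cite{ZhaoHom} for weighted
graph homomorphisms; this also yields a strong error term.

The proof given here treats all semigroups with $f \ge 3m - 1$ at
once. We assign each semigroup the weight $\varphi^{-g}$ and divide
the semigroups with given $m$ and $f$ into $e^{o(f)}$ families. Within
a family, an integer that is always a gap contributes a factor of
$\varphi^{-1}$ to the total weight, and an integer that is only
sometimes a gap contributes at most $1 + \varphi^{-1} = \varphi$. A
double count shows that there are essentially no more integers of the
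second kind than of the first, so the total weight is at most
$e^{o(f)}$. A pairing argument then improves this by a factor
exponential in $f - 2m$, and that suffices.

Several ingredients are borrowed. The description of the semigroups
with $f < 3m$, and the resulting formula for $S$, are those of Bacher
\cite{Bacher} and Zhu \cite{Zhu}, following Zhao \cite{Zhao} and
Eliahou and Fromentin \cite{EliahouFromentin}. Sums weighted by powers
of $\varphi$, reflections such as $x \mapsto f - x$, and closure under
adding $m$ already play a central part in \cite{Zhai}. Our division
into families is an instance of the container method of Kleitman and
Winston \cite{KleitmanWinston}, in the greedy form used by Sapozhenko
\cite{Sapozhenko}; see \cite{Samotij} for a survey. Fixing a few
extreme elements in order to obtain a nearly regular graph of
constraints is the device by which Alon \cite{Alon} counted sum-free
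sets. Its closest precedents for semigroups are in Zhu \cite{Zhu} and
Li \cite{Li}, who fix a cluster of large Kunz coordinates. We prove
everything that we use, apart from the standard facts about Fibonacci
numbers.

Section 2 describes the semigroups with $f < 3m$. Section 3 derives
the main result from a single inequality, which is proved in Sections
4 and 5. Section 6 contains some closing remarks.

\section{Gaps and Kunz words}

We will repeatedly use one observation: if $u$ is a gap of $\Lambda$
and $\lambda \le u$ lies in $\Lambda$, then $u - \lambda$ is a gap. In
particular, for each integer $x \in [0, f]$, at least one of $x$ and
$f - x$ is a gap. Hence, for $\Lambda \ne \bb{N}$,
\begin{equation} \label{genus range}
  \frac{f + 1}{2} \le g \le f.
\end{equation}

For $1 \le i < m$, let $w_i \ge 1$ be the number of gaps congruent to
$i$ modulo $m$. By the observation, these gaps are $i, i + m, \ldots,
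i + (w_i - 1)m$. The \emph{Kunz word} $w_1 \cdots w_{m-1}$ (see
\cite{Kunz}) therefore determines $\Lambda$, and its letters sum to
$g$. We have $f < 3m$ exactly when no letter exceeds $3$, and $f = 3m
- 1$ exactly when, in addition, the word ends in $3$.

\begin{lem} \label{words}
  A word $w_1 \cdots w_{m-1}$ with letters in $\{1, 2, 3\}$ is the
  Kunz word of a numerical semigroup if and only if there are no
  indices $i$ and $j$, possibly equal, with $i + j < m$, $w_i = w_j =
  1$ and $w_{i+j} = 3$.
\end{lem}
\begin{proof}
  Let $\Lambda \subseteq \bb{N}$ be the set with the gaps prescribed
  by the word. Its least positive element is $m$, it is closed under
  adding $m$, and it contains every integer from $3m$ on. So a sum of
  two of its elements can be a gap only if the summands are $m + i$
  and $m + j$ with $i, j \ge 1$ and $i + j < m$. These summands lie in
  $\Lambda$ exactly when $w_i = w_j = 1$, and their sum is a gap
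  exactly when $w_{i+j} = 3$.
\end{proof}

For $j \ge 1$, let $s_j$ be the number of numerical semigroups of
genus $j$ with $f = 3m - 1$, and put $s_0 = 1$. Let $F_n$ denote the
Fibonacci numbers, with $F_1 = F_2 = 1$.

\begin{lem}[Bacher, Zhu] \label{convolution}
  We have $t_g = \sum_{j = 0}^g s_j F_{g - j + 1}$.
\end{lem}
\begin{proof}
  Appending or deleting a final $1$ or $2$ does not affect the
  condition in Lemma \ref{words}. Cutting after the last $3$ therefore
  writes each Kunz word counted by $t_g$ uniquely as a Kunz word with
  letters at most $3$ that is empty or ends in $3$, followed by an
  arbitrary word in $1$ and $2$. If the first part has sum $j$, there
  are $s_j$ choices for it and $F_{g - j + 1}$ choices for the second.
\end{proof}

\section{The main result}

We prove Zhai's theorem in the following form.

\begin{thm} \label{main result}
  The series $S = \frac{\varphi}{\sqrt{5}} \sum_{j \ge 0} s_j
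  \varphi^{-j}$ converges to a positive number, and both $n_g$ and
  $t_g$ are equal to $S \varphi^g + O(\varphi^{0.98g})$. In
  particular,
  \[ \lim_{g \rightarrow \infty} \frac{n_g}{\varphi^g} = S
  \qquad \text{and} \qquad
  \lim_{g \rightarrow \infty} \frac{t_g}{n_g} = 1. \]
\end{thm}

Define the \emph{weight} of a finite family $\mathcal{C}$ of numerical
semigroups by
\[ W(\mathcal{C}) = \sum_{\Lambda \in \mathcal{C}}
\varphi^{-g(\Lambda)}, \]
and let $\mathcal{N}(m, f)$ be the family of all numerical semigroups
with multiplicity $m$ and Frobenius number $f$. In this section we
deduce the theorem from the next lemma, whose proof occupies Sections
4 and 5.

\begin{lem} \label{main lemma}
  For all positive integers $m$ and $f$,
  \[ W(\mathcal{N}(m, f)) \le (f + 1)^{5 f^{2/3}} \,
  \varphi^{-(f - 2m)/16}. \]
\end{lem}

\subsection{Estimating $s_g$ and $n_g - t_g$}

Let $r_g$ count the numerical semigroups of genus $g \ge 1$ with $f
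\ge 3m - 1$. For a given $f$, this condition allows at most $f$ values
of $m$, and each of them satisfies $f - 2m \ge (f - 2)/3$. Since $f
\ge g$, Lemma \ref{main lemma} gives
\[ r_g \varphi^{-g} \le \sum_{f \ge g} f (f + 1)^{5 f^{2/3}}
\varphi^{-(f - 2)/48} = O(\varphi^{-g/50}), \]
because $f(f + 1)^{5 f^{2/3}} = e^{o(f)}$. Both $s_g$ and $n_g - t_g$
lie between $0$ and $r_g$, so
\begin{equation} \label{exceptions}
  s_g = O(\varphi^{0.98g}) \qquad \text{and} \qquad
  n_g - t_g = O(\varphi^{0.98g}).
\end{equation}

\subsection{Estimating $t_g$ and $n_g$}

The first bound in \eqref{exceptions} shows that the series for $S$
converges, and that its terms with $j > g$ have sum
$O(\varphi^{-0.02g})$. Also, $S > 0$ because $s_0 = 1$. Substituting
$F_n = \varphi^n/\sqrt{5} + O(1)$ into Lemma \ref{convolution}, we
obtain
\[ t_g = \frac{\varphi^{g + 1}}{\sqrt{5}} \sum_{j = 0}^g s_j
\varphi^{-j} + O\Bigl( \sum_{j = 0}^g s_j \Bigr)
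= S \varphi^g + O(\varphi^{0.98g}). \]
The second bound in \eqref{exceptions} transfers this estimate to
$n_g$. Thus Theorem \ref{main result} follows from Lemma \ref{main
  lemma}.

\section{The weight of a family}

Let $\mathcal{C} \subseteq \mathcal{N}(m, f)$ be non-empty. Call an
integer a \emph{common gap} if it is a gap of every member of
$\mathcal{C}$, and \emph{undecided} if it is a gap of some members but
not of all. Integers of both kinds lie in $[1, f]$.

\begin{lem} \label{family weight}
  If $\mathcal{C}$ has $a$ common gaps and $b$ undecided integers,
  then
  \[ W(\mathcal{C}) \le \varphi^{7(b - a)/8 - (f - 2m)/16}. \]
\end{lem}
\begin{proof}
  Say that two undecided integers $x < y$ are \emph{linked} if $x
  \equiv y \pmod{m}$ or $x + y = f$. Fix a maximal collection of
  disjoint linked pairs, and let $p$ be the number of pairs in it. By
  maximality, no two unpaired undecided integers are linked.

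  A member $\Lambda$ of $\mathcal{C}$ is specified by saying which
  undecided integers are gaps, and each gap multiplies its weight by
  $\varphi^{-1}$. The two options for an unpaired undecided integer
  have total weight $1 + \varphi^{-1} = \varphi$. The four options for
  a pair $x < y$ have weights $1$, $\varphi^{-1}$, $\varphi^{-1}$ and
  $\varphi^{-2}$, but one of the first three never occurs: if $x
  \equiv y \pmod{m}$, then $x \in \Lambda$ forces $y \in \Lambda$, and
  if $x + y = f$, then $x \in \Lambda$ forces $y \notin \Lambda$. The
  remaining options have total weight at most $1 + \varphi^{-1} +
  \varphi^{-2} = 2$. As $2 < \varphi^{3/2}$ (indeed $\varphi^3 = 2 +
  \sqrt{5} > 4$), we get
  \begin{equation} \label{product bound}
    W(\mathcal{C}) \le \varphi^{-a} \, \varphi^{b - 2p} \, 2^p
    \le \varphi^{b - a - p/2}.
  \end{equation}

  It remains to bound $p$ from below. The $b - 2p$ unpaired undecided
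  integers are distinct modulo $m$, so
  \[ 2p \ge b - m. \]
  Next, for each integer $x \in [0, f]$, at least one of $x$ and $f -
  x$ is a common gap or belongs to one of our pairs. Indeed, suppose
  that neither is a common gap. Then each lies in some member of
  $\mathcal{C}$, while no member contains both. So they are distinct
  and undecided, hence linked, and one of them must be paired. It
  follows that $a + 2p \ge (f + 1)/2$, and so
  \[ 2p \ge \frac{f}{2} - a. \]
  Adding the two bounds and dividing by $8$ gives $p/2 \ge (b - a)/8 +
  (f - 2m)/16$. We substitute this into \eqref{product bound}.
\end{proof}

\section{Proof of Lemma \ref{main lemma}}

We now divide $\mathcal{N}(m, f)$ into few families, in each of which
$b - a$ is at most $o(f)$. For sets of integers $U$ and $T$, write $U
- T = \{ u - t \mid u \in U,\ t \in T \}$.

\begin{proof}[Proof of Lemma \ref{main lemma}]
  Put $k = \lfloor f^{1/3} \rfloor$, so that $k^2 \le f^{2/3}$ and
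  $f/k \le 2f^{2/3}$. By \eqref{genus range}, each $\Lambda \in
  \mathcal{N}(m, f)$ has at least $(k^3 + 1)/2 \ge k^2$ gaps. Let $U$
  consist of its $k^2$ largest gaps, and let $L$ be the set of
  elements of $\Lambda$ smaller than $\min U$. For every $T \subseteq
  L$, the set $U - T$ consists of gaps of $\Lambda$. Fix a set $T
  \subseteq L$ that maximizes
  \[ |U - T| - k|T|. \]
  Comparing $T$ with the empty set shows that $k|T| \le |U - T| \le
  f$. Comparing it with $T \cup \{ \lambda \}$ shows that
  \begin{equation} \label{almost covered}
    \bigl| \{ u \in U \mid u - \lambda \notin U - T \} \bigr| \le k
    \qquad \text{for every } \lambda \in L.
  \end{equation}

  Group the members of $\mathcal{N}(m, f)$ into families according to
  the pair $(U, T)$. Here $U$ and $T$ are subsets of $[0, f - 1] + 1$
  and $[0, f - 1]$ of sizes $k^2$ and at most $f/k$, respectively.
  Listing their elements, and padding the list for $T$ with blanks, we
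  see that the number of families is at most
  \[ (f + 1)^{k^2 + f/k} \le (f + 1)^{3f^{2/3}}. \]

  Consider one family $\mathcal{C}$, with $a$ common gaps and $b$
  undecided integers. Every element of $U - T$ is a common gap, so $|U
  - T| \le a$. All members of $\mathcal{C}$ have the same gaps from
  $\min U$ on, namely the elements of $U$. Hence every undecided
  integer is smaller than $\min U$ and lies in the set $L$ of some
  member, so that \eqref{almost covered} applies to it.

  Now count the pairs $(x, u)$ with $x$ undecided, $u \in U$ and $u -
  x \in U - T$. By \eqref{almost covered}, there are at least $(k^2 -
  k)b$ of them. Since a pair is determined by $u$ and $u - x$, there
  are at most $k^2 a$. Therefore
  \[ b - a \le \frac{b}{k} \le \frac{f}{k} \le 2f^{2/3}. \]
  As $\varphi < f + 1$, Lemma \ref{family weight} gives
  \[ W(\mathcal{C}) \le (f + 1)^{2f^{2/3}} \varphi^{-(f - 2m)/16}. \]
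  Summing over the families proves Lemma \ref{main lemma}, and with it
  Theorem \ref{main result}.
\end{proof}

\section{Conclusions}

The threshold $3m$ enters the proof only through Lemma
\ref{convolution}, since Lemma \ref{main lemma} gives an exponential
saving as soon as $f/m$ exceeds $2$ by a fixed amount. Indeed, if $f >
(2 + \epsilon)m$, then $f - 2m > \epsilon f/(2 + \epsilon)$. The
summation in Section 3.1 then shows that such semigroups form an
exponentially small proportion of those of genus $g$, which recovers
Theorem 1.7 of \cite{Zhu}.

We have not tried to optimize the error term. Its base $\varphi^{0.98}
\approx 1.603$ is weaker than the base $1.5493\ldots + o(1)$ obtained
in \cite{Zhu}, and it would be interesting to know how far a sharper
form of Lemma \ref{family weight} could lower it. Theorem \ref{main
  result} implies that $n_{g+1} > n_g$ for large $g$, and a recent
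preprint of Liu \cite{Liu} gives a computer-assisted proof that
$n_{g+1} \ge n_g$ for all $g$. The stronger inequality $n_{g+2} \ge
n_{g+1} + n_g$ conjectured in \cite{BrasAmoros} depends on comparing
the two error terms in \eqref{exceptions}, and our argument does not
address it.

\end{document}
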